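# A short proof of the Li–Tsai–Wang–Wong theorem on linear preservers of parallel matrix pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Tsai, Wang and Wong classified the linear maps on real or complex matrices that preserve parallel pairs, or triangle equality attaining pairs, for the spectral norm. We give a short, self-contained proof of their main theorem by showing directly that $\|T(A)\|$ is constant on the unit sphere. One argument covers both fields and all admissible sizes. It needs no preliminary proof of invertibility and no theorem on disjointness preservers, and it allows a target space of any size. As a supplement, we give a short treatment of the exceptional $2\times2$ case.

## 1. Introduction

Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $M_{m,n}$ be the space of $m\times n$ matrices over $\mathbb F$ with the spectral norm. "Unitary" means "orthogonal" when $\mathbb F=\mathbb R$. Two matrices $A,B$ are *parallel* if
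$$\|A+\mu B\|=\|A\|+\|B\|\quad\text{for some }\mu\in\mathbb F\text{ with }|\mu|=1.$$
They form a *triangle equality attaining* (TEA) pair if this holds with $\mu=1$. A linear map $T$ *preserves* such pairs if $(T(A),T(B))$ is one whenever $(A,B)$ is. We prove the following theorem.

**Theorem 1** (Li, Tsai, Wang and Wong [1, Theorem 1.1]). *Let $m,n\ge2$ with $(m,n)\ne(2,2)$, and let $T:M_{m,n}\to M_{m,n}$ be a nonzero linear map. The following are equivalent.*

- (a) *$T$ preserves TEA pairs.*
- (b) *$T$ preserves parallel pairs and $\operatorname{rank}T\ge2$.*
- (c) *There are $\gamma>0$ and unitary matrices $U,V$ such that $T(A)=\gamma UAV$ for all $A$, or $m=n$ and $T(A)=\gamma UA^{\mathrm t}V$ for all $A$.*

### Previous work

The proof in [1] uses twelve lemmas and has three stages. Invertibility of $T$ is obtained from two long case analyses of a matrix in the kernel, one for (a) and one for (b). A dimension count and a result on the $\ell_\infty$-norm then show that $T^{-1}$ preserves disjointness, with a separate argument for $2\times n$ matrices. Finally, the classification of disjointness preservers in [2] is applied.

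I know of no other proof of the full theorem. The 2026 sequel [3] quotes it and extends its bijective case to direct sums, again through dimension counts and disjointness. Manna, Mandal, Paul and Sain [4] prove that the two preserver properties are equivalent for bijections of finite-dimensional real normed spaces.

### What is new

We prove the following statement directly. Unlike Theorem 1, it places no restriction on the size of the target.

**Theorem 2.** *Let $m,n\ge2$ with $(m,n)\ne(2,2)$, let $r,s$ be arbitrary, and let $T:M_{m,n}\to M_{r,s}$ be a nonzero linear map. Then each of* (a) *and* (b) *is equivalent to*

- (c′) *there is $\gamma>0$ such that $\|T(A)\|=\gamma\|A\|$ for all $A$.*

The idea is as follows. On a maximal face of the unit ball, centred at a rank-one matrix $E$, the function $\|T(\cdot)\|$ is the modulus of a linear functional. A symmetry shows that the modulus of this functional, in every unit rank-one direction along the face, is a singular value of the single matrix $T(E)$. Since $T(E)$ has only finitely many singular values, the functional must be constant on the face.

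Section 2 proves Theorem 2 from three short lemmas. Theorem 1 then follows from the classical description of the isometries of $M_{m,n}$, whose proof we include in Section 3. The only tools are linear algebra, elementary convexity, and the identity principle for real-analytic functions.

Section 4 is not needed for Theorem 1. It gives the shorter proofs for the $2\times2$ case that are requested in [1].

## 2. Proof of Theorem 2

An *atom* is a matrix $E=uv^*$ with $u,v$ unit vectors. Write $X\perp E$ if $u^*X=0$ and $Xv=0$. Such matrices $X$ are spanned by the atoms $xy^*$ with $x\perp u$ and $y\perp v$. Put
$$\Phi(E)=\{E+X:\ X\perp E,\ \|X\|\le1\}.$$
This is a convex subset of the unit sphere, so any two of its elements form a TEA pair. By the singular value decomposition, the sets $\Phi(E)$ cover the unit sphere.

We use two standard facts.

**(F1)** If $a,b$ are unit vectors and $\lambda=a^*Yb$ has modulus $\|Y\|$, then $Yb=\lambda a$ and $Y^*a=\bar\lambda b$. This is the equality case of the Cauchy–Schwarz inequality.

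**(F2)** If $Y,Z$ are parallel, there are unit vectors $a,b$ with $a^*Yb=\|Y\|$ and $|a^*Zb|=\|Z\|$. Indeed, choose them so that $a^*(Y+\mu Z)b=\|Y\|+\|Z\|$.

By a singular value of $Y$ we mean the square root of an eigenvalue of $Y^*Y$. Throughout, we write
$$p(A)=\|T(A)\|.$$

**Lemma 3.** *Let $T$ preserve parallel pairs, and let $E$ be an atom with $p(E)>0$. There is a linear functional $f_E$ with $f_E(E)=p(E)$ such that*

1. *$p=|f_E|$ on $\Phi(E)$;*
2. *$|f_E(X)|$ is a singular value of $T(X)$ whenever $X\perp E$.*

*Proof.* Choose unit vectors $a,b$ with $a^*T(E)b=p(E)$, and put $f(A)=f_E(A)=a^*T(A)b$. Then $|f|\le p$.

Let $X\perp E$ with $\|X\|\le1$. Since $T(E)$ and $T(E+X)$ are parallel, (F2) gives a linear functional $g$ with
$$|g|\le p,\qquad g(E)=p(E),\qquad |g(E+X)|=p(E+X).$$
For part 1 it suffices to show that $g(X)=f(X)$. For $t\in\mathbb F$ with $|t|\le1$, the matrices $T(E+tX)$ and $T(E-tX)$ are parallel. Hence, for some unimodular $\mu$ depending on $t$,
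$$
\begin{aligned}
2p(E)+\operatorname{Re}\big[t\,(f(X)-g(X))\big]
&\le p(E+tX)+p(E-tX)\\
&=p\big((1+\mu)E+(1-\mu)tX\big)\\
&\le 2\sqrt{p(E)^2+|t|^2p(X)^2}.
\end{aligned}
$$
The last step uses the triangle inequality, Cauchy–Schwarz, and $|1+\mu|^2+|1-\mu|^2=4$. Since $p(E)>0$, the right side is $2p(E)+O(|t|^2)$. Letting $t\to0$ in every direction gives $f(X)=g(X)$, which proves part 1.

By part 1, we may apply (F1) to both $T(E+X)$ and $T(E)$ with the same vectors $a,b$. Subtracting gives
$$T(X)b=f(X)a,\qquad T(X)^*a=\overline{f(X)}\,b.$$
Thus $T(X)^*T(X)b=|f(X)|^2b$. This proves part 2, since the restriction $\|X\|\le1$ is removed by scaling. ∎

Let $\Omega$ be the set of pairs $(E,F)$ of atoms with $F\perp E$. Define a continuous function on $\Omega$ by
$$\delta(E,F)=\max_{|\mu|=1}p(E+\mu F)-p(E).$$
In the situation of Lemma 3, we have $\delta(E,F)=|f_E(F)|$.

**Lemma 4.** *Let $T$ preserve parallel pairs. If $(E,F)\in\Omega$ and $T(E),T(F)$ are linearly independent, then*
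$$p(E)=p(F),\quad\text{and}\quad \delta(E,F)\text{ is a singular value of }T(E).\tag{1}$$

*Proof.* By independence, $|p(E)+tf_E(F)|=p(E+tF)$ is nonzero for all $|t|\le1$. Hence $|f_E(F)|<p(E)$. The maximum and minimum of $p(E+\mu F)$ over $|\mu|=1$ are therefore
$$p(E)\pm|f_E(F)|.$$
Since $p(E+\mu F)=p(F+\bar\mu E)$, by symmetry they are also
$$p(F)\pm|f_F(E)|.$$
So $p(E)=p(F)$ and $\delta(E,F)=|f_E(F)|=|f_F(E)|$. The last number is a singular value of $T(E)$, by Lemma 3 applied to $F$. ∎

Over $\mathbb R$, a statement related to part 1 of Lemma 3 is proved in [4] by another method. The symmetry in Lemma 4 is the one seen in the preservers of $\ell_\infty^2$ in [5]; see also [1, Lemma 2.6].

**Lemma 5.** *Let $m\ge2$ and $n\ge3$, and let $T$ be any linear map on $M_{m,n}$ of rank at least two. Then the pairs $(E,F)$ for which $T(E),T(F)$ are linearly independent are dense in $\Omega$.*

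*Proof.* Let $G=SU(m)\times SU(n)$, or $SO(m)\times SO(n)$ in the real case. This is a connected real-analytic manifold. So a real-analytic function on $G$ that is not identically zero is nonzero on an open dense set.

For $(U,V)\in G$, denote the columns by $u_i$ and $v_j$. For fixed $i\ne k$ and $j\ne l$, the map
$$(U,V)\longmapsto(u_iv_j^*,\,u_kv_l^*)$$
sends $G$ onto $\Omega$. To see this, complete the vectors of a given pair to orthonormal bases. Multiply $u_i$ and $v_j$ by the same unimodular scalar to get $\det U=1$, and then rescale a third column of $V$ to get $\det V=1$.

Since atoms span $M_{m,n}$, none of the functions $Y_{ij}=T(u_iv_j^*)$ vanishes identically on $G$. Choose a point of $G$ at which they are all nonzero.

Suppose that, at this point, $Y_{ij}$ and $Y_{kl}$ are proportional whenever $i\ne k$ and $j\ne l$. Then $Y_{ij}$ and $Y_{ij'}$ are both proportional to $Y_{kl}$, where $k\ne i$ and $l\notin\{j,j'\}$. So each row of the array $(Y_{ij})$ spans a line. These lines coincide, because $Y_{i1}$ is proportional to $Y_{k2}$. As the $u_iv_j^*$ form a basis, $T$ has rank one, a contradiction.

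Thus, for some $i\ne k$ and $j\ne l$, the Gram determinant of $Y_{ij}$ and $Y_{kl}$ is not identically zero on $G$. It is nonzero on a dense subset of $G$, and the image of this subset is dense in $\Omega$. ∎

**Proof of Theorem 2.** Replacing $T$ by $A\mapsto T(A^{\mathrm t})^{\mathrm t}$ if necessary, assume $m\le n$. Then $n\ge3$. We first note:
$$\text{if }p(E)=p(F)\text{ on }\Omega,\text{ then }p(uv^*)=p(uw^*)\text{ for all unit vectors }u,v,w.\tag{2}$$
Indeed, both numbers equal $p(xy^*)$, where $x\perp u$ and $y\perp v,w$ are unit vectors.

**(c′) ⇒ (a)** is clear.

**(a) ⇒ (b).** The map $T$ preserves parallel pairs, since $A,B$ are parallel exactly when $(A,\mu B)$ is a TEA pair for some unimodular $\mu$. For $(E,F)\in\Omega$, both $(E+F,E-F)$ and $(F+E,F-E)$ are TEA pairs, so
$$2p(E)=p(E+F)+p(E-F)=2p(F).\tag{3}$$
Some atom $uv^*$ has nonzero image. By (2), $T$ is injective on $\{uy^*:y\in\mathbb F^n\}$, so $\operatorname{rank}T\ge n$.

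**(b) ⇒ (c′).** Condition (1) is closed, since its second part says that
$$\det\big(\delta(E,F)^2I-T(E)^*T(E)\big)=0.$$
By Lemmas 4 and 5, it holds on all of $\Omega$.

We claim that $p$ is constant on $\Phi(E)$ for every atom $E=uv^*$. If $p(E)=0$, then (1) shows that $T$ kills every atom $F\perp E$, so $p=0$ on $\Phi(E)$.

If $p(E)>0$, fix a unit vector $x\perp u$. By (1), the continuous function
$$y\longmapsto|f_E(xy^*)|=\delta(E,xy^*)$$
takes only finitely many values on the unit sphere of $v^\perp$. Since $\dim v^\perp\ge2$, this sphere is connected and contains a zero of the conjugate-linear functional $y\mapsto f_E(xy^*)$. The function therefore vanishes identically. As $x$ was arbitrary, $f_E(X)=0$ for all $X\perp E$. The claim follows from Lemma 3.

Now let $W=[\,I_m\ \ 0\,]\in M_{m,n}$ and $\gamma=p(W)$. For every unit vector $u$, the vector $v=W^*u$ is a unit vector, and
$$W=uv^*+(I-uu^*)W\in\Phi(uv^*).$$
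So $p(uv^*)=\gamma$ by the claim. By (2), $p=\gamma$ on all atoms. By the claim again, $p=\gamma$ on the whole unit sphere. Finally, $\gamma>0$ because $T\ne0$. ∎

## 3. Proof of Theorem 1

Clearly (c) implies (c′). The converse is the following classical fact, applied to $T/\gamma$; see the survey [6]. We include the standard argument through rank-one preservers, in the manner of Marcus and Moyls [7].

**Lemma 6.** *Let $m,n\ge2$. Every linear isometry $T$ of $M_{m,n}$ has the form $A\mapsto UAV$ or, when $m=n$, the form $A\mapsto UA^{\mathrm t}V$, with $U,V$ unitary.*

*Proof.* Assume $m\le n$, and use the inner product $\operatorname{tr}(B^*A)$. Since $\|A\|$ is the maximum of $\operatorname{Re}\operatorname{tr}(E^*A)$ over atoms $E$, the dual unit ball is the convex hull of the atoms. They lie on a Euclidean sphere, so they are exactly its extreme points. Hence the adjoint $S$ of $T$ is a linear bijection that maps atoms to atoms. It suffices to show that $S$ has one of the stated forms, since these forms are closed under taking adjoints.

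For nonzero vectors $a,b$, put
$$L_a=\{ay^{\mathrm t}:y\in\mathbb F^n\},\qquad R_b=\{xb^{\mathrm t}:x\in\mathbb F^m\}.$$
If two rank-one matrices have independent left factors and independent right factors, their sum has rank two. It follows that a subspace of matrices of rank at most one lies in some $L_a$ or some $R_b$.

By dimension, each $S(L_u)$ therefore equals some $L_a$ or, only if $m=n$, some $R_b$. The same alternative holds for all $u$, because $L_a\cap R_b\ne0$, whereas $L_u\cap L_{u'}=0$ for independent $u,u'$. After composing with transposition if necessary, we may assume the first alternative.

Let $e_1,\dots,e_m$ be the standard basis of $\mathbb F^m$, and let $e=\sum_i e_i$. There are vectors $a_i,a$ and matrices $B_i,B$ with
$$S(e_iy^{\mathrm t})=a_i(B_iy)^{\mathrm t},\qquad S(ey^{\mathrm t})=a(By)^{\mathrm t}.$$
The $a_i$ form a basis, since $S$ is onto. Writing $a=\sum_i c_ia_i$ and comparing coefficients gives $B_i=c_iB$. Thus $S(xy^{\mathrm t})=(Cx)(By)^{\mathrm t}$, where $Ce_i=c_ia_i$.

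Finally, $\|Cx\|\,\|By\|=1$ for all unit vectors $x,y$. After rescaling by reciprocal constants, $C$ and $B$ are unitary, and $S(A)=CAB^{\mathrm t}$. ∎

This completes the proof of Theorem 1.

## 4. Supplement: the $2\times2$ case

Write $M_2(\mathbb R)=\mathcal V_+\oplus\mathcal V_-$, where $\mathcal V_+$ is the plane of multiples of rotations and $\mathcal V_-$ is the plane of multiples of reflections. In $M_2(\mathbb C)$, let $\mathbb H=\mathbb R\cdot SU(2)$ be the real four-dimensional space of quaternions, so that $M_2(\mathbb C)=\mathbb C\otimes_{\mathbb R}\mathbb H$. The following is a coordinate-free form of [1, Theorems 1.2 and 1.3].

**Theorem 7.**

1. *A linear map $T$ on $M_2(\mathbb R)$ preserves TEA pairs if and only if it vanishes on one of the planes $\mathcal V_\pm$, or maps each plane into itself, or maps each into the other. It preserves parallel pairs if and only if it preserves TEA pairs or has rank one.*
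2. *A linear map $T$ on $M_2(\mathbb C)$ preserves parallel pairs if and only if it has rank at most one or $T(\mathbb H)\subseteq\lambda\mathbb H$ for some unimodular $\lambda$. It preserves TEA pairs if and only if it is zero or has the form* (c).

*Proof.* Maps of rank at most one always preserve parallel pairs. For a map $T$ that preserves parallel pairs, we use the following observation (compare [1, Lemma 4.6(d)]).

> (†) If every element of $\operatorname{span}\{X,Y\}$ is parallel to $X$, and $T(X)$ is not a multiple of a unitary, then $T(Y)\in\mathbb F\,T(X)$.

Indeed, the largest singular value of $T(X)$ is simple. So the unit vectors $a,b$ with $a^*T(X)b=\|T(X)\|$ are unique up to a common unimodular factor. By (F2), $|a^*Zb|=\|Z\|$ for all $Z\in\operatorname{span}\{T(X),T(Y)\}$. This space carries an injective linear functional, so it is a line.

*The real case.* Identify $\mathbb R^2$ with $\mathbb C$. A matrix $A=A_++A_-$ acts as $\zeta\mapsto z\zeta+w\bar\zeta$, so
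$$\|A\|=|z|+|w|=\|A_+\|+\|A_-\|.$$
Hence $(A,B)$ is a TEA pair exactly when $A_+,B_+$ lie on a common ray from the origin, and so do $A_-,B_-$. All three listed types of map therefore preserve TEA pairs. Moreover, if $X\in\mathcal V_+$ and $Y\in\mathcal V_-$, every element of their span is parallel to both $X$ and $Y$.

Suppose that $T$ preserves parallel pairs, has rank at least two, and vanishes on neither plane. If $T(X)\notin\mathcal V_+\cup\mathcal V_-$ for some $X\in\mathcal V_+$, then (†) gives $T(\mathcal V_-)=\mathbb R\,T(X)$. Applying (†) again with the planes exchanged gives $T(\mathcal V_+)=\mathbb R\,T(X)$, which contradicts the rank assumption. The same reasoning applies to $X\in\mathcal V_-$.

So each subspace $T(\mathcal V_\pm)$ lies in $\mathcal V_+\cup\mathcal V_-$, and hence in one of the planes. They cannot lie in the same plane: parallel elements of a Euclidean plane are dependent, which would again force rank one.

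Finally, a rank-one TEA preserver vanishes on one of the planes. Otherwise there would be a TEA pair $X\in\mathcal V_+$, $Y\in\mathcal V_-$ with $T(X)=-T(Y)\ne0$.

*The complex case, parallel pairs.* For $X,Y\in\mathbb H$, there are $U,V\in SU(2)$ with
$$UXV=\operatorname{diag}(z,\bar z),\qquad UYV=\operatorname{diag}(w,\bar w).\tag{4}$$
To obtain them, reduce $X$ to a real scalar and then diagonalize $Y$ by conjugation. In particular, every element of the complex span of $X,Y$ is parallel to $X$.

Let $T$ preserve parallel pairs and have rank at least two. By (†), the real subspace $T(\mathbb H)$ consists of multiples of unitaries, that is, of simple tensors in $\mathbb C\otimes_{\mathbb R}\mathbb H$. As in Lemma 6, it lies in some $\lambda\mathbb H$ or in some $\mathbb CX$. The rank excludes the second possibility.

For the converse, let $X,Y\in\mathbb H$ and put
$$K(X,Y)=\{\alpha X+\beta Y:\ \operatorname{Im}(\alpha\bar\beta)\ge0\}.$$
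In the coordinates (4), we have
$$|\alpha z+\beta w|^2-|\alpha\bar z+\beta\bar w|^2=4\operatorname{Im}(\alpha\bar\beta)\operatorname{Im}(\bar zw).$$
So the same diagonal entry has the largest modulus throughout $K(X,Y)$, and any two elements of this set are parallel.

Every parallel pair $A,B$ lies in such a set. Indeed, by (F1) and (F2), there are $U,V\in SU(2)$ for which $U^*AV$ and $U^*BV$ are diagonal with first entries of largest modulus. Then $A,B\in K\big(UV^*,\,U\operatorname{diag}(i,-i)V^*\big)$. If $T(\mathbb H)\subseteq\mathbb H$, then $T$ maps $K(X,Y)$ onto $K(T(X),T(Y))$. Hence $T$ and its scalar multiples preserve parallel pairs.

*The complex case, TEA pairs.* Sufficiency is clear. Let $T$ preserve TEA pairs, and let $(E,F)\in\Omega$. Here $\Phi(E)=\{E+tF:|t|\le1\}$. If $p(E)=0$, then $p=0$ on $\Phi(E)$ by (3). Otherwise, Lemma 3 gives
$$2p(E)=|p(E)+tf_E(F)|+|p(E)-tf_E(F)|\qquad(|t|=1).$$
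Choosing $t$ so that $tf_E(F)$ is purely imaginary gives $f_E(F)=0$. Thus $p$ is constant on every $\Phi(E)$.

Each $\Phi(E)$ contains a unitary, namely $E+F$. Each unitary has a unimodular multiple that fixes a unit vector $v$, and this multiple lies together with $I$ in $\Phi(vv^*)$. So $p=p(I)$ on the unit sphere. Either $T=0$, or Lemma 6 applies to $T/p(I)$. ∎

The normal forms in [1] follow from the real singular value decomposition. Over $\mathbb R$, their form (a.1) describes the maps that vanish on one of the planes. Multiplication on both sides by rotations rotates the two planes independently, and multiplication by a reflection exchanges them. This reduces the other TEA preservers to the diagonal form (a.2).

Over $\mathbb C$, the space $\mathbb H$ is spanned by $I$ and $i$ times the three Pauli matrices, so the normal form (b.2) of [1] preserves $\mathbb H$. Conversely, every rotation of $\mathbb H$ has the form $X\mapsto UXV$ with $U,V\in SU(2)$. Hence every map with $T(\mathbb H)\subseteq\lambda\mathbb H$ reduces to (b.2), and its off-diagonal parameters can even be taken to be zero.
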